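\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\est}{\mathrm{est}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Labels for Distances with Additive Error One\\ and for Distances in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{distance labeling scheme} gives each vertex of an $n$-vertex graph a bit string, such that the distance between two vertices can be computed from their two strings alone. If an additive error of $2$ is permitted, $o(n)$ bits per vertex are known to suffice. For additive error $1$ the known bounds are $n/4$ from below and $n/2+o(n)$ from above, and the same gap has remained for exact distances in bipartite graphs. We close both gaps by showing that $n/4+o(n)$ bits are enough. The main tool is \emph{retrieval} in the sense of Dietzfelbinger and Pagh: a label meets constraints on a set of vertices without spending any space on naming the set. A quadratic program assigns a price to every vertex, such that the distances left uncertain by a short sketch have total price at most about $n/4$ in each label. Two prices may add up to only half a bit. We show that this is still enough, because a vertex can inherit from a vertex on a shortest path the duty to certify a distance. For every $\varepsilon>0$, labels of $(\frac14+\varepsilon)n$ bits can be constructed in expected polynomial time and decoded in polynomial time.
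\end{abstract}

\section{Introduction}

Imagine that each of the $n$ nodes of a network is issued a card, and that anyone who holds two cards must be able to say how many hops apart their owners are, with no map at hand. If the answer may be two hops too large, cards of $o(n)$ bits will do. If it may be only one hop too large, about $n/4$ bits are needed, since the cards then reveal every edge of a bipartite network. The shortest cards known so far for this task have $n/2+o(n)$ bits. We show that the lower bound is the truth: $n/4+o(n)$ bits suffice for every network. In other words, knowing all distances of an arbitrary graph to within one hop costs no more than knowing the edges of a bipartite graph.

\subsection{Problem definition}

Graphs are undirected and unweighted, with vertex set $V$ of size $n$, and $d(u,v)$ is the distance between $u$ and $v$ (possibly $\infty$). A \emph{labeling scheme} for a class of graphs consists of an encoder, which sees the graph and assigns a bit string to each vertex, and a decoder, which sees two of these labels and nothing else. We consider two requirements.
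\begin{itemize}\setlength{\itemsep}{0pt}
\item The scheme is \emph{exact} if the decoder returns $d(u,v)$.
\item The scheme is \emph{$r$-additive} if the decoder returns a value between $d(u,v)$ and $d(u,v)+r$.
\end{itemize}
The measure of interest is the length of the longest label. Our encoder uses random choices, but these affect only its running time. The decoder is deterministic and correct for all pairs. Logarithms are to base $2$.

\subsection{Motivation}

Labels replace a global distance table by pieces that can be kept at the vertices or sent along with a message. It is natural to ask how much space can be saved by tolerating a small error. Additive error $1$ is the borderline case, as it is the largest error for which labels of linear length are still necessary. It also contains the exact problem for bipartite graphs, where the parity of every distance is known in advance.

A second reason concerns the price of distributing information. A bipartite graph is described by $n^2/4$ bits, and for adjacency queries these bits can simply be divided among the vertices. For distances this does not work in any obvious way. A single edge may determine the distance between many pairs of vertices, none of which has access to the labels of its endpoints. So it is conceivable that some information has to be stored repeatedly.

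\subsection{Previous results}

\paragraph{Exact distances.}
Winkler's proof~\cite{Win83} of the squashed cube conjecture of Graham and Pollak~\cite{GP72} gives labels of $n\log3$ bits for all graphs. Gavoille \emph{et al}.~\cite{GPPR04} began the systematic study of distance labels. Alstrup, Gavoille, Halvorsen, and Petersen~\cite{AGHP16} reduced the length to $\frac{\log 3}{2}n+o(n)$, with constant decoding time. For bipartite graphs they obtained $n/2+o(n)$ bits, and a lower bound of about $n/4$. For adjacency in bipartite graphs the answer is $n/4+O(1)$~\cite{AKTZ15}, and labels of $n/4+o(n)$ bits are also known for reachability in digraphs~\cite{BEGS21}.

\paragraph{Additive error.}
Additive schemes were studied in~\cite{GKKPP01}. The paper~\cite{AGHP16} gives a $1$-additive scheme for all graphs with $n/2+o(n)$ bits, and points out that about $n/4$ bits are necessary (see Appendix~\ref{app:lower}). Gawrychowski, Kosowski, and Uzna\'nski~\cite{GKU16} found a $2$-additive scheme with $o(n)$ bits. Adding one bit per pair, stored at one of the two vertices, gives a second $1$-additive scheme with $n/2+o(n)$ bits. To our knowledge, the leading constant $1/2$ has not been improved for either of our two problems.

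Short labels are also known for pairs at large distance~\cite{BCE05,ADKP16}. Kosowski, Uzna\'nski, and Viennot~\cite{KUV19} connected distance labels for sparse graphs to the Ruzsa--Szemer\'edi theorem, and Lemma~\ref{lem:cover} below is a version of their upper bound argument.

\paragraph{Retrieval.}
A retrieval structure returns prescribed values on a set $S$ of keys and may return anything elsewhere. Dietzfelbinger and Pagh~\cite{DP08}, and independently Porat~\cite{Por09}, showed that essentially only the values have to be paid for. Each key is given a random linear form in the entries of a table, and the table is chosen as a solution of the resulting equations, so that $S$ is never stored. Structures for values with a skewed distribution were given in~\cite{HKP09,BV13}.

\subsection{New contributions}

Our main result matches the lower bound for additive error $1$.

\begin{theorem}\label{thm:main}
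For every $\varepsilon>0$ and all sufficiently large $n$ there is a $1$-additive distance labeling scheme for all $n$-vertex graphs with the following properties:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] Every label has at most $(\frac14+\varepsilon)n$ bits.
\item[{\rm(b)}] The encoder runs in expected polynomial time, and the decoder in polynomial time.
\end{itemize}
Hence the optimal label length is $n/4+o(n)$.
\end{theorem}

The second result follows from the first.

\begin{theorem}\label{thm:bipartite}
The optimal label length for exact distances in $n$-vertex bipartite graphs is $n/4+o(n)$. The time bounds of Theorem~\ref{thm:main} apply.
\end{theorem}

A short sketch confines each distance from a vertex $u$ to a \emph{window} of at most three consecutive values. Only windows with three values need further information. However, the label of $u$ cannot tell on its own which windows these are, since that depends on the label of the other vertex, and listing them could take a linear number of extra bits. This is the situation that retrieval was made for, and we use it to pay for these windows only.

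Two further ideas are needed. First, we give each vertex $v$ a weight $y_v\in[0,1]$ and show that every label can afford $\frac14+y_v^2$ bits for its window at $v$. If $y_u+y_v\ge1$, the pair $\{u,v\}$ thus has a whole bit at its disposal. Second, for the remaining pairs, which may have as little as half a bit, we find two vertices on a shortest path whose weights do add up to $1$. The ends of the path imitate these two vertices. Most of the time this answers the query, and the exceptions are rare enough to be stored cheaply.

Unlike~\cite{AGHP16,GKU16}, we do not obtain fast decoding. Also, our lower order term comes from the triangle removal lemma and decreases very slowly.

\subsection{Overview of paper}

Section~\ref{sec:retrieval} extends retrieval from prescribed values to prescribed sets of values. Section~\ref{sec:windows} defines the weights and the windows, and Section~\ref{sec:witness} finds the two vertices on a shortest path. The scheme is described and analyzed in Section~\ref{sec:scheme}, which proves Theorem~\ref{thm:main}. Section~\ref{sec:bipartite} derives Theorem~\ref{thm:bipartite}. The appendices contain the treatment of long distances, a numerical lemma, and the known lower bound.

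Throughout, $D$ is a large integer constant and
\[
f(u,v)=\min\{d(u,v),D\}.
\]
This is again a metric, and almost all of our work goes into approximating it. A small constant $\eta>0$, with $1/\eta$ an integer, is chosen after $D$. We put $K=\eta^{-9}$ and $k=\eta^{-3}$, and assume that $n$ is large in terms of $D$ and $\eta$. The $O$-notation hides absolute constants only. We write $t^+=\max\{t,0\}$.

\section{Retrieval with prescribed sets of values}\label{sec:retrieval}

In~\cite{DP08} the linear form of a key must take one given value. We only ask that it fall into a given set. As in~\cite[Section~5]{DP08} and~\cite{BV13}, the keys are split into small blocks, within which exhaustive search is affordable.

\begin{lemma}\label{lem:retrieval}
Fix a prime power $q$, and let $n$ be sufficiently large. Given nonempty sets $A_1,\dots,A_n\subseteq\F_q$, we can store a function $F$ with $F(w)\in A_w$ for all $w$ in at most
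\[
\sum_{w=1}^n\log\frac{q}{|A_w|}+\eta n
\]
bits. Construction and evaluation take polynomial time, and evaluation does not use the sets $A_w$.
\end{lemma}

\begin{proof}
Split the keys into blocks of constant size $b$, padding the last block with unconstrained keys. Consider a block with sets $A_1,\dots,A_b$. Let $P=\prod_w|A_w|/q$, and let $m\le b+1$ be the least integer with $q^m\ge2/P$. Choose a matrix $M\in\F_q^{b\times(b+1)}$ and a vector $c\in\F_q^b$ uniformly at random. We look for a vector $x$, supported on the first $m$ coordinates, with
\[
Mx+c\in A_1\times\dots\times A_b.
\]
The vectors $Mx+c$ are uniform and pairwise independent. So the number of solutions has mean $q^mP\ge2$, and its variance is at most its mean. By Chebyshev's inequality there is a solution with probability at least $\frac12$.

There are fewer than $2^{qb}$ possible sequences $A_1,\dots,A_b$. By the union bound, some list of $qb$ pairs $(M,c)$ contains a suitable pair for each of them. We fix such a list, which has constant size. For each block we store the position of a suitable pair, the number $m$, and a solution $x$. This takes $\log(1/P)+O(\log(qb))$ bits, and $F$ is given on the block by $Mx+c$. Choosing $b$ large enough proves the lemma.
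\end{proof}

We use the lemma as follows. Let $q\ge\max\{8,1/\eta\}$ be a fixed power of $2$, and identify $\F_q$ with $\{0,\dots,q-1\}$. For $\pi\in[\frac14,\frac35]$, say that $w$ \emph{passes at level $\pi$} if $F(w)<\lceil\pi q\rceil$, and that it \emph{fails} otherwise. Demanding that $w$ pass costs at most $\log\frac1\pi$ bits. Demanding that it fail costs at most $\log\frac1{1-\pi}+O(\eta)$ bits. A key about which we demand nothing costs nothing. The level is supplied by the query and may differ from key to key.

\section{Windows of small total price}\label{sec:windows}

\subsection{Vertex weights}

The weights form a fractional vertex cover of least Euclidean norm, except that a few edges at each vertex may stay uncovered.

\begin{lemma}\label{lem:weights}
In polynomial time we can find numbers $y_w\in[0,1]$ for the vertices and $x_e\in[0,1/K]$ for the edges such that:
\begin{itemize}\setlength{\itemsep}{0pt}
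\item[{\rm(a)}] $y_w=\sum_{e\ni w}x_e$ for all $w$, and $x_{uv}=0$ if $y_u+y_v>1$.
\item[{\rm(b)}] Call an edge $uv$ \emph{slack} if $y_u+y_v<1$. Every vertex lies on at most $K$ slack edges.
\item[{\rm(c)}] $\sum_e x_e\le\sum_w(y_w-y_w^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in\mathbb{R}^V$ minimize the convex function
\[
\frac12\sum_w y_w^2+\frac1K\sum_{\text{edges }uv}(1-y_u-y_v)^+ .
\]
This is a convex quadratic program, and so it can be solved in polynomial time~\cite{KTK80}. At the minimum, $0$ is a subgradient. This says that there are $x_e\in[0,1/K]$ satisfying~(a), with $x_e=1/K$ on all slack edges. They can be found by linear programming. In particular $y\ge0$. If $y_w>1$, then $x_e=0$ on all edges at $w$, contradicting~(a). So $y_w\le1$, and (b) follows. Finally, $\sum_wy_w=2\sum_ex_e$ and $\sum_wy_w^2=\sum_{uv}x_{uv}(y_u+y_v)\le\sum_ex_e$, which gives~(c).
\end{proof}

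For $A\subseteq V$ let $x(w,A)$ be the sum of $x_{wh}$ over the neighbors $h\in A$ of $w$. A vertex $w$ is \emph{light} if $y_w\le\eta$, \emph{heavy} if $y_w>\frac12$, and \emph{medium} otherwise. By~(a), $x_e=0$ on every edge between two heavy vertices.

\subsection{The windows}

Consider the distances from a vertex $v$ to the neighbors of a vertex $h$. If they take three values, they determine the distance to $h$. If they take only one, the neighbors need no attention. So $h$ and its neighbors cannot both be uncertain. This trade-off is familiar from Kahn's entropy arguments~\cite{Kah01}. We need it in a form that a decoder can exploit.

Let $H$ contain each vertex independently with probability $\eta$. A vertex $w$ that is not light is \emph{stranded} if $x(w,H)=0$. Otherwise it draws \emph{hubs} $h_0(w),\dots,h_k(w)$ independently from its neighbors in $H$, choosing $h$ with probability $x_{wh}/x(w,H)$.

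Fix a vertex $v$. A value $j$ is \emph{frequent} at a vertex $h$ if $x(h,\{w: f(v,w)=j\})\ge\eta^2$. Let $\Phi_v(h)$ be the smallest interval of integers that contains all values frequent at $h$, or $\{f(v,h)\}$ if there are none. It is contained in $[f(v,h)-1,f(v,h)+1]$. For a vertex $w$ that has hubs, define the \emph{window}
\[
I_v(w)=\begin{cases}
\Phi_v(h_0(w)) & \text{if $w$ is heavy,}\\[2pt]
\Phi_v(h_0(w))\cap\bigcap_{i=1}^k\,[\,f(v,h_i(w))-1,\;f(v,h_i(w))+1\,] & \text{if $w$ is medium.}
\end{cases}
\]
Let $X_v$ consist of the stranded vertices and of the vertices $w$ with hubs for which $f(v,w)\notin I_v(w)$. Let $O_v$ be the set of all $w\notin X_v$ that are light or have $|I_v(w)|=3$.

\begin{lemma}\label{lem:windows}
For every $v$ we have $\E|X_v|=O(\eta)n$ and
\[
\E\Bigl(\sum_{w\in O_v}\bigl(\tfrac14+y_w^2\bigr)-\frac n4\Bigr)^{+}=O(\eta)n .
\]
\end{lemma}

\begin{proof}
We first show that hubs are good samples. Let $w$ be a vertex that is not light, and let $A\subseteq V$ be fixed. The variable $S_A=x(w,A\cap H)/\eta$ has mean $x(w,A)$ and variance at most $1/(\eta K)=\eta^8$. Hence $\E|S_A-x(w,A)|\le\eta^4$. Taking $A=V$, we see that $w$ is stranded with probability at most $\eta^3$. Let $p_w(A)=S_A/S_V$ be the probability, given $H$, that a hub of $w$ lies in $A$ (and $p_w(A)=0$ if $w$ is stranded). Then
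\begin{equation}\label{eq:sample}
\E\Bigl|p_w(A)-\frac{x(w,A)}{y_w}\Bigr|
\le\frac{\E|S_A-x(w,A)|+\E|S_V-y_w|}{y_w}\le2\eta^3 .
\end{equation}

A vertex $w$ with hubs lies in $X_v$ only if $h_0(w)$ lies in $A_w=\{h: f(v,w)\notin\Phi_v(h)\}$. At most three values occur among the neighbors of any $h$, so
\[
\sum_w x(w,A_w)=\sum_h x(h,\{w:f(v,w)\notin\Phi_v(h)\})\le3\eta^2n .
\]
Together with (\ref{eq:sample}) and $y_w>\eta$, this gives $\E|X_v|=O(\eta)n$.

Next we bound $\sum_{w\in O_v}y_w$. Light vertices contribute at most $\eta n$. Let $R=\{h:|\Phi_v(h)|=3\}$, and suppose that $w\in R$ is medium. Two different values are frequent at $w$. Let $A$ be the set of vertices that have one given value of these two. By~(\ref{eq:sample}), $p_w(A)\ge\eta^2/2$ except with probability $4\eta$. In that case $h_1(w),\dots,h_k(w)$ all miss $A$ with probability at most $e^{-1/(2\eta)}\le2\eta$. If both values occur among these hubs, then $|I_v(w)|\le2$. So the medium vertices of $R$ contribute $O(\eta)n$ in expectation.

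Let $V'$ consist of the heavy vertices and the medium vertices outside $R$. A vertex $w\in V'$ lies in $O_v$ only if $h_0(w)\in R$. Given $H$, these events are independent, so the sum of the corresponding weights has mean $\sum_{w\in V'}y_wp_w(R)$ and standard deviation at most $\sqrt n$. By~(\ref{eq:sample}), this mean differs from $\sum_{w\in V'}x(w,R)$ by at most $2\eta^3n$ in expectation. An edge is counted twice in the last sum only if both its ends lie in $V'\cap R$. Then both ends are heavy, and $x_e=0$. So the sum is at most $\sum_ex_e$, and Lemma~\ref{lem:weights}(c) yields
\[
\E\Bigl(\sum_{w\in O_v}y_w-\sum_{w\in V}(y_w-y_w^2)\Bigr)^+=O(\eta)n .
\]
The lemma follows from the identities $\frac14+y^2=y+(\frac12-y)^2$ and $(y-y^2)+(\frac12-y)^2=\frac14$.
\end{proof}

\begin{remark}\label{rem:heavy}
The window of a heavy vertex depends on one hub only. We number the vertices so that those with the same hub $h_0$ are consecutive. Once the lengths of these runs are known, the number of a heavy vertex is enough to find its window. For a medium vertex one needs the list of its hubs, and a label can afford such lists for only few vertices.
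\end{remark}

\section{Witnesses on shortest paths}\label{sec:witness}

For each pair $u,v$ with $d(u,v)<D$ fix a shortest path $P(u,v)$, in such a way that every subpath of a chosen path, in either direction, is again a chosen path. (Give the $i$th edge length $1+2^{-i}$ and take the unique shortest paths.)

\subsection{Covering the paths from their ends}

We use the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS78}: for every $\delta>0$ there is $\gamma>0$ such that any $N$-vertex graph with at most $\gamma N^3$ triangles can be made triangle-free by deleting at most $\delta N^2$ edges. In particular, such a graph has at most $\delta N^2$ edge-disjoint triangles. The following application is in the spirit of~\cite{KUV19}.

\begin{lemma}\label{lem:cover}
Let $\tau>0$ be constant and $n$ sufficiently large. In expected polynomial time we can find sets $T_v\subseteq V$ with $\sum_v|T_v|\le\tau n^2$ such that:
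\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] $v\in T_v$, and every $t\in T_v$ satisfies $d(v,t)<D$ and $P(v,t)\subseteq T_v$.
\item[{\rm(b)}] If $d(u,v)<D$, then some vertex of $T_u\cap T_v$ lies on a shortest $u$--$v$ path, or $P(u,v)\subseteq T_u\cup T_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta=\tau/(8D)$, and start with $T_v=\{v\}$. Call a pair with $d(u,v)<D$ \emph{thick} if at least $\delta^{-2}$ vertices lie on shortest $u$--$v$ paths, and \emph{thin} otherwise.

Sample each vertex with probability $\delta$, and add it to $T_v$ for all $v$ at distance less than $D$. With probability at most $e^{-1/\delta}\le\delta$, the sample meets no shortest path of a given thick pair $(u,v)$. In that case add $v$ to $T_u$. Now all thick pairs satisfy the first alternative of~(b). The expected number of additions is at most $2\delta n^2$, and we repeat the experiment until there are at most $4\delta n^2$.

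For $i,j\ge1$ with $i+j<D$, form a tripartite graph on three copies of $V$. Join $u$ in the first copy to $w$ in the second if $d(u,w)=i$. Join $w$ in the second to $v$ in the third if $d(w,v)=j$. Join $u$ in the first to $v$ in the third if the pair is thin and $d(u,v)=i+j$. In a triangle $(u,w,v)$ the vertex $w$ lies on a shortest $u$--$v$ path, so there are at most $\delta^{-2}n^2$ triangles. Choose a maximal family of edge-disjoint triangles. For large $n$ it has at most $\delta n^2/D^2$ members. For each member $(u,w,v)$, add $w$ to $T_u$ and $T_v$, and add $v$ to $T_u$. Over all $i$ and $j$, these are at most $3\delta n^2$ additions.

Let $(u,v)$ be thin, and let $w$ be an inner vertex of $P(u,v)$. The triangle $(u,w,v)$ shares an edge with a chosen triangle. So $w\in T_u\cup T_v$, or else $v\in T_u\cap T_v$. This proves~(b). Finally, replace each $T_v$ by the union of the paths $P(v,t)$ with $t\in T_v$. This gives~(a) and multiplies the total size by at most $D$.
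\end{proof}

We apply the lemma with $\tau=\eta^2/(K+1)$. A vertex is \emph{popular} if it belongs to more than $\eta n$ of the sets $T_v$. There are at most $\eta n$ popular vertices. Let $E_v$ consist of
\begin{itemize}\setlength{\itemsep}{0pt}
\item the vertices of $T_v$ and their neighbors along slack edges,
\item the popular vertices, and
\item the vertices of $X_v$.
\end{itemize}
By Lemmas~\ref{lem:weights}(b) and~\ref{lem:windows},
\begin{equation}\label{eq:explicit}
\E\sum_v|E_v|=O(\eta)n^2 .
\end{equation}
The label of $v$ will list $f(v,w)$ for all $w\in E_v$. Accordingly, we redefine $I_v(w)=\{f(v,w)\}$ for $w\in E_v$. A pair with $d(u,v)<D$ is \emph{settled} if some vertex of $E_u\cap E_v$ lies on a shortest $u$--$v$ path, and \emph{unsettled} otherwise.

\subsection{The two witnesses}

Let $B_u$ be the set of vertices that can be reached from $u$ along fewer than $D$ slack edges. Its size is at most the constant $(K+1)^D$, so the label of $u$ can list the hubs of all its members. A vertex is \emph{accessible from $u$} if it belongs to $T_u$ and is heavy or lies in $B_u$. In particular, $u$ is accessible from itself. By Remark~\ref{rem:heavy}, if $w$ is accessible from $u$ and not light, then $I_v(w)$ can be computed from the labels of $u$ and $v$.

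For $d(u,v)<D$, let $\alpha(u,v)$ be the vertex of largest weight among those vertices of $P(u,v)$ that are accessible from $u$. Ties are broken in favor of the vertex closest to $u$.

\begin{lemma}\label{lem:witness}
Let $\{u,v\}$ be unsettled, and let $a=\alpha(u,v)$ and $b=\alpha(v,u)$. Then:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] $a\notin T_v$, $b\notin T_u$, and neither $a$ nor $b$ is popular.
\item[{\rm(b)}] $\alpha(u,b)=a$ and $\alpha(v,a)=b$.
\item[{\rm(c)}] $y_a+y_b\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
No vertex of $P(u,v)$ lies in $E_u\cap E_v$, which gives~(a). By Lemma~\ref{lem:cover}, the path splits into an initial segment $P(u,v)\cap T_u$ and a final segment $P(u,v)\cap T_v$. The subpath $P(u,b)$ contains the whole initial segment and no other vertex of $T_u$. Hence $\alpha(u,b)=a$, and (b) follows by symmetry.

Let $tt'$ be the edge from the initial to the final segment. It is not slack, since otherwise $t'\in E_u\cap E_v$. So $y_t+y_{t'}\ge1$, and by symmetry it suffices to show $y_a\ge y_t$. This is clear if $t$ is accessible from $u$. If it is not, then $y_t\le\frac12$, and the initial segment contains an edge that is not slack. Let $pp'$ be the first such edge, with $p$ closer to $u$. Then $p\in B_u$, so $p$ is accessible. If $y_p<\frac12$, then $p'$ is heavy and therefore accessible. In both cases $y_a\ge\frac12\ge y_t$.
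\end{proof}

\subsection{Windows for light vertices}

Let $e(u,v)$ be the minimum of $D$ and of the following numbers:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $f(u,w)+f(v,w)$, for $w\in E_u\cap E_v$;
\item $f(u,w)+\max I_v(w)$, for $w$ accessible from $u$ and not light;
\item $f(v,w)+\max I_u(w)$, for $w$ accessible from $v$ and not light.
\end{itemize}
Then $f(u,v)\le e(u,v)\le f(u,v)+2$. The first inequality is the triangle inequality. The second is clear unless the pair is unsettled, and then one of the two witnesses has weight at least $\frac12$ by Lemma~\ref{lem:witness}(c).

For light $v\notin E_u$ we define $I_u(v)=[e(u,v)-2,e(u,v)]$. Such a window can only be evaluated when the label of $v$ itself is at hand. Now every ordered pair $(u,v)$ has a window $I_u(v)\ni f(u,v)$ with at most three values. We call $(u,v)$ \emph{open} if there are three, which is the case exactly if $v\in O_u\setminus E_u$.

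\section{Labels of almost optimal length}\label{sec:scheme}

For an open pair $(u,v)$, the label of $u$ may \emph{certify} that $f(u,v)$ is not the largest value of the window. It must never do so wrongly. We have to decide which certificates must be present.

It may help to keep in mind a graph whose vertices have weight $\frac12$ or $0$, so that the prices are $\frac12$ and $\frac14$. Two vertices $a,b$ of weight $\frac12$ toss a coin to decide which of them stores one bit for their pair. Now let $u$ and $v$ have weight $0$, with witnesses $a$ and $b$. If the coin chose $b$, then the label of $b$ answers the query $\{u,b\}$ as well. So $u$ needs to certify $b$ only if the coin chose $a$. Since $u$ is called upon only half of the time, half a bit allows it to take on this task with probability about $0.72$. The same holds for $v$ and $a$. The coin chooses one of $a$ and $b$, so the query $\{u,v\}$ is left unanswered with probability only about $0.28$. Half a bit is just enough to repair this.

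\subsection{Coins and duties}

We round the weights. Put $z_w=0$ if $w$ is light, and $z_w=\min\{1,\eta\lceil y_w/\eta\rceil+\eta\}$ otherwise. Then $z_w\le y_w+2\eta$, and $y_u+y_v\ge1$ implies $z_u+z_v\ge1$. A pair of distinct vertices is \emph{full} if $z_u+z_v\ge1$. The other pairs use the parameters of the following lemma, which is proved in Appendix~\ref{app:numbers}.

\begin{lemma}\label{lem:numbers}
Let $g=0.141$. For each $z\in[0,1]$ there are $s=s(z)\in[\frac12,1]$ and $\pi=\pi(z)\in[\frac14,\frac35]$ with
\[
z(1-s)\le g,\qquad
s\log\frac1{1-\pi}\le\frac14+z^2,\qquad
\max\{zs,g\}\log\frac1\pi\le\frac14+z^2 .
\]
\end{lemma}

After all previous choices have been made, each unordered pair receives a \emph{coin}. This is a pair of numbers $\xi(u,v),\xi(v,u)\in(0,1)$ with sum $1$. We take the coins $8$-wise independent and uniform on $\{(i+\frac12)/p:0\le i<p\}$, for a prime $p$ between $n^2$ and $2n^2$. A random polynomial of degree at most $7$ over $\F_p$ provides them from a seed of $O(\log n)$ bits. We calculate as if the coins were uniform on $(0,1)$. This changes each probability by $O(n^{-2})$ and each expected label length by $o(1)$.

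We say that $u$ is \emph{active at} $v$ if
\[
\xi(u,v)\le\begin{cases}z_v&\text{if $\{u,v\}$ is full,}\\ s(z_v)&\text{otherwise.}\end{cases}
\]
In both cases the thresholds for $(u,v)$ and $(v,u)$ add up to at least $1$. Hence \emph{in every pair at least one vertex is active at the other}. Note also that in a full pair no vertex is active at a light vertex.

Some ordered pairs are declared \emph{duties}. Only pairs $(u,v)$ with $d(u,v)<D$ and $v\notin T_u$ are eligible. Write $a=\alpha(u,v)$ and $b=\alpha(v,u)$. There are four mutually exclusive rules.
\begin{enumerate}\setlength{\itemsep}{2pt}
\item[(D1)] Suppose $\{u,v\}$ is full. Then $(u,v)$ is a duty if $u$ is active at $v$.
\item[(D2)] Suppose $\{u,v\}$ is not full, but $\{a,v\}$ is. Then $(u,v)$ is a duty if both $u$ and $a$ are active at $v$.
\item[(D3)] Suppose $\{u,v\}$ is unsettled, $\{u,v\}$ and $\{a,v\}$ are not full, and $\{u,b\}$ is full. Then $(u,v)$ is a duty if $b$ is active at $u$ and $v$ is not active at $u$.
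\item[(D4)] Suppose $\{u,v\}$ is unsettled and none of $\{u,v\}$, $\{a,v\}$, $\{u,b\}$ is full. Then $(u,v)$ is a duty if $\xi(u,v)\le\frac12$ and neither $(u,b)$ nor $(v,a)$ is a duty.
\end{enumerate}
There are no other duties. Rule (D4) is not circular. By Lemma~\ref{lem:witness}, in its situation $\{a,b\}$ is full, the vertices $u,a,b,v$ are distinct, and both $(u,b)$ and $(v,a)$ fall under (D2). Explicitly, $(u,b)$ is a duty if and only if $u$ and $a$ are active at $b$, and $(v,a)$ is a duty if and only if $v$ and $b$ are active at $a$.

\begin{lemma}\label{lem:duty:prob}
If $(u,v)$ is a duty, then $u$ is active at $v$. If $\{u,v\}$ is not full, then $(u,v)$ is a duty with probability at most $\max\{z_vs(z_v),g\}$.
\end{lemma}

\begin{proof}
The first claim is immediate for (D1) and (D2). Under (D3) it holds because $v$ is not active at $u$, and under (D4) because $s(z_v)\ge\frac12$.

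Rules (D2) and (D3) each involve two different coins. The probabilities are $z_vs(z_v)$ and $z_u(1-s(z_u))\le g$, respectively. Under (D4), one of $a$ and $b$ is active at the other. So if neither $(u,b)$ nor $(v,a)$ is a duty, then $a$ is active at $b$ while $u$ is not, or $b$ is active at $a$ while $v$ is not. This has probability at most
\[
z_b(1-s(z_b))+z_a(1-s(z_a))\le2g .
\]
The event $\xi(u,v)\le\frac12$ is independent of these events and halves the bound.
\end{proof}

\begin{lemma}\label{lem:duty:cover}
Let $\{u,v\}$ be unsettled, with $a=\alpha(u,v)$ and $b=\alpha(v,u)$. For every outcome of the coins, one of the following holds: $(u,v)$ or $(v,u)$ is a duty; $(v,a)$ is a duty and $a$ is not light; $(u,b)$ is a duty and $b$ is not light.
\end{lemma}

\begin{proof}
All four ordered pairs are eligible, since $\{u,v\}$ is unsettled. A duty under (D1) or (D2) requires that some vertex be active, in a full pair, at the second vertex of the duty. So this second vertex is not light.

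If $\{u,v\}$ is full, we are done by (D1). If none of $\{u,v\}$, $\{a,v\}$, $\{u,b\}$ is full, we are done by (D4), since $\xi(u,v)$ or $\xi(v,u)$ is at most $\frac12$. By symmetry we may now assume that $\{a,v\}$ is full and $\{u,v\}$ is not.

If $v$ is active at $a$, then $(v,a)$ is a duty by (D1). So assume that $a$ is active at $v$. If $u$ is also active at $v$, then $(u,v)$ is a duty by (D2). So assume that it is not, which implies that $v$ is active at $u$. If $\{u,b\}$ is not full, then $(v,u)$ is a duty by (D3). If $\{u,b\}$ is full, then either $u$ is active at $b$, and $(u,b)$ is a duty by (D1), or $b$ is active at $u$, and $(v,u)$ is a duty by (D2).
\end{proof}

\subsection{The labels and the decoder}

Each vertex $u$ stores a retrieval structure $F_u$ as in Section~\ref{sec:retrieval}, with the vertex numbers as keys. The level for key $v$ is $\frac12$ if $\{u,v\}$ is full, and $\pi(z_v)$ otherwise. We make the following demands, and no others, for each open pair $(u,v)$ such that $u$ is active at $v$:
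\begin{itemize}\setlength{\itemsep}{0pt}
\item If $f(u,v)=\max I_u(v)$, then $v$ must fail.
\item If $f(u,v)=\min I_u(v)$ and $(u,v)$ is a duty, then $v$ must pass.
\end{itemize}
The \emph{preliminary label} of $u$ consists of four parts:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item the number $n$, the number of $u$, the seed of the coins, and the hubs of all vertices in $B_u$;
\item the run lengths of Remark~\ref{rem:heavy}, and $f(u,h)$ and $\Phi_u(h)$ for all $h\in H$ (hubs are named by their rank in $H$);
\item the set $E_u$ with the values $f(u,w)$, a mark on the members accessible from $u$, and for these members $z_w$ and whether $w$ is light, medium, or heavy;
\item the structure $F_u$.
\end{enumerate}

Define $\est_u(v)=\max I_u(v)-1$ if $(u,v)$ is open, $u$ is active at $v$, and $v$ passes in $F_u$. Otherwise let $\est_u(v)=\max I_u(v)$. The first demand guarantees $\est_u(v)\ge f(u,v)$. Moreover,
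\begin{equation}\label{eq:duty}
\est_u(v)\le f(u,v)+1\quad\text{whenever $(u,v)$ is a duty.}
\end{equation}
Indeed, $\max I_u(v)\le f(u,v)+1$ unless the pair is open and $f(u,v)=\min I_u(v)$. In that case $u$ is active at $v$ by Lemma~\ref{lem:duty:prob}, and the second demand applies.

Given the preliminary labels of $u$ and $v$, the decoder computes $e(u,v)$ from parts 1--3. It returns the minimum $\tilde f(u,v)$ of the following numbers:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $e(u,v)$, $\est_u(v)$, and $\est_v(u)$;
\item $f(u,w)+\est_v(w)$, for $w$ accessible from $u$ and not light;
\item $f(v,w)+\est_u(w)$, for $w$ accessible from $v$ and not light.
\end{itemize}
The two labels contain the windows, rounded weights, and coins needed for all of these.

\begin{lemma}\label{lem:correct}
For all $u$ and $v$, and every outcome of the random choices, $f(u,v)\le\tilde f(u,v)\le f(u,v)+1$.
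\end{lemma}

\begin{proof}
Every number in the minimum is at least $f(u,v)$. If $d(u,v)\ge D$ or the pair is settled, then $e(u,v)=f(u,v)$. Otherwise Lemma~\ref{lem:duty:cover} provides a duty. Since $a$ and $b$ lie on a shortest path, (\ref{eq:duty}) shows that the corresponding number is at most $f(u,v)+1$.
\end{proof}

\begin{lemma}\label{lem:length}
Let $\ell_u$ be the length of the preliminary label of $u$. Then
\[
\E\sum_u\Bigl(\ell_u-\frac n4\Bigr)^+\le c\,n^2,\qquad\text{where } c=O\bigl(\sqrt\eta+\eta\log(D/\eta)\bigr).
\]
\end{lemma}

\begin{proof}
Part 1 has at most $\eta n$ bits for large $n$. Part 2 takes $\log\binom{n+|H|}{|H|}+O(|H|\log D+\log n)$ bits, and part 3 takes $\log\binom n{|E_u|}+O(|E_u|\log(D/\eta)+\log n)$ bits. By (\ref{eq:explicit}) and concavity, these parts have expected length $O(\eta\log(D/\eta))n$ on average over $u$.

For part 4, fix $u$ and all choices except the coins. Let $C_v$ be $\log\frac1\pi$ if $v$ must pass at level $\pi$ in $F_u$, let it be $\log\frac1{1-\pi}$ if $v$ must fail, and let it be $0$ otherwise. Then $0\le C_v\le2$, and $F_u$ has at most $\sum_vC_v+O(\eta)n$ bits.

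If $v\notin O_u\setminus E_u$, then $C_v=0$. For all other $v$ we claim that $\E C_v\le\frac14+z_v^2$. If $\{u,v\}$ is full, then $u$ is active at $v$ with probability $z_v\le\frac14+z_v^2$, and a demand costs one bit. Suppose that the pair is not full. The position of $f(u,v)$ in its window does not depend on the coins. If it is the largest value, then $\E C_v=s(z_v)\log\frac1{1-\pi(z_v)}$. If it is the smallest, then $\E C_v\le\max\{z_vs(z_v),g\}\log\frac1{\pi(z_v)}$ by Lemma~\ref{lem:duty:prob}. If it is the middle value, then $C_v=0$. So the claim follows from Lemma~\ref{lem:numbers}, and
\[
\E\sum_vC_v\le\sum_{v\in O_u}\bigl(\tfrac14+y_v^2\bigr)+O(\eta)n .
\]

It remains to bound the variance. For $v\notin E_u$ put $Q_v=\{v,\alpha(v,u)\}$ if $\{u,v\}$ is unsettled, and $Q_v=\{v\}$ otherwise. This set is disjoint from $T_u$. The variable $C_v$ depends on at most four coins, each of which belongs to a pair with one vertex in $T_u$ and the other in $Q_v$. Hence $C_v$ and $C_{v'}$ are independent if $Q_v$ and $Q_{v'}$ are disjoint. In an unsettled pair, $\alpha(v',u)$ lies in $T_{v'}$ and is not popular. So each vertex belongs to at most $\eta n+1$ of the sets $Q_{v'}$. Therefore $\sum_vC_v$ has variance $O(\eta)n^2$, and its expected deviation from its mean is $O(\sqrt\eta)n$. Now take the expectation over $H$ and the hubs, and apply Lemma~\ref{lem:windows}.
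\end{proof}

\subsection{Putting things together}

We repeat the choice of $H$, the hubs, and the coins until $\sum_u(\ell_u-n/4)^+\le2cn^2$. Each attempt succeeds with probability at least $\frac12$. Let $Z$ be the set of vertices $u$ with $\ell_u>n/4+\sqrt c\,n$. Then $|Z|\le2\sqrt c\,n$.

The vertices of $Z$ discard their preliminary labels. Every vertex $u$, in $Z$ or not, stores its number, the set $Z$, and the values $f(u,w)$ for $w\in Z$. This takes $O(\sqrt c\log(D/c))n$ bits. If one of the two query vertices is in $Z$, we let $\tilde f(u,v)=f(u,v)$, which is read from the other label. If neither is, Lemma~\ref{lem:correct} applies, because the decoder uses no preliminary labels other than those of $u$ and $v$.

Finally, we append the labels of Lemma~\ref{lem:long} in Appendix~\ref{app:long}. They have $O(D^{-1/2}\log D)n$ bits and give $d(u,v)$ whenever $d(u,v)\ge D-1$. If $\tilde f(u,v)<D$, then $f(u,v)=d(u,v)$, and we return $\tilde f(u,v)$. Otherwise $d(u,v)\ge D-1$, and we return the exact distance.

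The total length is
\[
\frac n4+O\bigl(\sqrt c\log(D/c)+D^{-1/2}\log D\bigr)n .
\]
Given $\varepsilon$, we first choose $D$ large and then $\eta$ small, so that this is at most $(\frac14+\varepsilon)n$. Every step takes polynomial or expected polynomial time. Together with the lower bound in Appendix~\ref{app:lower}, this proves Theorem~\ref{thm:main}.

\section{Application to bipartite graphs}\label{sec:bipartite}

Fix a proper $2$-coloring of the graph, and add the color of each vertex to its label from Theorem~\ref{thm:main}. The decoder obtains a value $t$ with $d(u,v)\in\{t-1,t\}$. If $t$ is finite, the two colors give the parity of $d(u,v)$, and so they determine which of the two values is correct. The lower bound in Appendix~\ref{app:lower} uses bipartite graphs only. This proves Theorem~\ref{thm:bipartite}.

\begin{remark}
Concatenating the labels of Theorem~\ref{thm:main} gives a table of $n^2/4+o(n^2)$ bits from which every distance of an arbitrary graph can be recovered with additive error $1$. This is half the size of the corresponding oracle in~\cite{AGHP16}, which however has constant query time, and it is optimal by the count in Appendix~\ref{app:lower}.
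\end{remark}

\section{Open problems}

Our decoder inspects all vertices that are accessible from the two query vertices. Can labels of $n/4+o(n)$ bits be decoded in constant time, as is possible with $n/2+o(n)$ bits?

The true size of the lower order term is also unknown. For adjacency in bipartite graphs it is constant, whereas our bound is barely sublinear. The only use of the removal lemma is in Lemma~\ref{lem:cover}. Is there a scheme with $n/4+O(n^{1-\delta})$ bits for some $\delta>0$?

\appendix

\section{Labels for long distances}\label{app:long}

The following is a weak form of a theorem of Alstrup, Dahlgaard, Knudsen, and Porat~\cite{ADKP16}. We include a proof, using the encoding of~\cite{GKU16}, to keep the paper self-contained.

\begin{lemma}\label{lem:long}
For every sufficiently large constant $D$ there are labels of $O(D^{-1/2}\log D)n+O(\log n)$ bits from which $d(u,v)$ can be computed whenever $d(u,v)\ge D-1$. They can be constructed in expected polynomial time and decoded in polynomial time.
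\end{lemma}

\begin{proof}
Each label names the component of its vertex, which takes care of infinite distances. Only distances within a component are stored. Number the vertices in preorder of a spanning forest, and let $\delta=D^{-1/2}$. Consider a sorted list of $O(\delta n)$ vertices in the component of $v$. The gaps between consecutive numbers sum to at most $n$. The differences between consecutive distances from $v$ sum to at most $2n$ in absolute value, as one sees by following an Euler tour of the tree. With Elias codes, and by concavity, the list and its distances take $O(\delta\log(1/\delta))n+O(\log n)$ bits.

Put each vertex into a set $Y$ with probability $\delta$. A pair at finite distance at least $D-1$ is \emph{missed} if none of its shortest paths meets $Y$. This has probability at most $(1-\delta)^D\le e^{-1/\delta}\le\delta^2$. Add to $Y$ all vertices that belong to more than $\delta n$ missed pairs. Their expected number is at most $\delta n$, so after a constant expected number of trials we have $|Y|\le4\delta n$. Each vertex stores its distances to itself and to $Y$. A vertex outside $Y$ also stores its distances to its partners in missed pairs. The decoder returns the minimum of $d(u,w)+d(w,v)$ over all $w$ stored in both labels.
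\end{proof}

\section{Proof of Lemma~\ref{lem:numbers}}\label{app:numbers}

For $z\le2g$ take $s=\frac12$ and $\pi=1-2^{-1/2}$. Then $z(1-s)=zs\le g$ and $s\log\frac1{1-\pi}=\frac14$. Also $g\log\frac1\pi=g\log(2+\sqrt2)<0.141\cdot1.772<\frac14$.

For $z>2g$ take
\[
s=1-\frac gz,\qquad \pi=\frac{\omega}{1+\omega},\qquad\text{where }\omega=0.181+0.875z .
\]
Then $s\in[\frac12,1]$, $\pi\in[\frac14,\frac35]$, $z(1-s)=g$, and $zs\ge g$. Put $L=0.305+0.78z$. It suffices to prove
\[
\log(1+\omega)\le L,\qquad z\log(1+1/\omega)\le L,\qquad sL\le\tfrac14+z^2 .
\]
Let $\varphi=(1+\sqrt5)/2$. The inequality $\ln t\le\ln t_0+t/t_0-1$, with $t_0=\varphi$ and $t_0=\varphi^2$, gives
\[
\log(1+\omega)\le0.1432+0.8917\,\omega,\qquad\log(1+1/\omega)\le0.4969+0.5511/\omega .
\]
The first right-hand side is at most $0.3046+0.7803z$, which is at most $L$ for $z\le1$. For the second inequality we need $0.5511z\le(0.305+0.2831z)\,\omega$. The difference of the two sides is at least
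\[
0.2477z^2-0.233z+0.0552 ,
\]
and this is positive, because $0.233^2<0.0543<4\cdot0.2477\cdot0.0552$. Finally,
\begin{align*}
z\bigl(\tfrac14+z^2-sL\bigr)&=z^3-0.78z^2+0.05498z+0.043005\\
&=(z-0.482)^2(z+0.184)+0.000032z+0.000257384>0 .
\end{align*}
This proves the lemma. \qed

\section{Lower bound on the label length}\label{app:lower}

We recall the counting argument that our schemes match.

\begin{theorem}[see Alstrup \emph{et al}.~\cite{AGHP16}]
Every $1$-additive distance labeling scheme for the $n$-vertex bipartite graphs, and in particular every exact one, has a label of at least $n/4-2$ bits.
\end{theorem}

\begin{proof}
Fix two sides of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. There are $2^{\lfloor n^2/4\rfloor}$ bipartite graphs with these sides. Two vertices on opposite sides are adjacent or have distance at least $3$, so they are adjacent exactly if the decoder returns at most $2$. Hence the sequence of labels determines the graph. If all labels have at most $\ell$ bits, there are fewer than $2^{(\ell+1)n}$ such sequences. So $(\ell+1)n>\lfloor n^2/4\rfloor$, and the bound follows.
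\end{proof}

\end{document}
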